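# Exact long-time mode interference and loss of entanglement in multimode Bose-condensed systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ interacting bosons in several resonantly coupled modes, under nondestructive measurements that randomize the mode phases. The system is proved to forget every initial state on the time scale $T=(b^2+\gamma^2+\Delta^2)/(b^2\gamma)$, where $b$, $\gamma$ and $\Delta$ are the strengths of pumping, noise and interactions. The estimate is uniform in $N$, includes the coherent limit, and is of optimal order for two-body interactions. Beyond this scale, quantum joint probabilities factorize and the channel is exactly entanglement breaking, although the interference term survives. For the two-mode condensate of Yukalov, Yukalova and Sornette, the long-time average of this term is found exactly, for arbitrary pumping, noise and initial state. It is half an arithmetic-geometric mean below the critical pumping and zero above it. For uniformly distributed initial states and $b\le1$, its mean modulus is $(1-b)^2/4$.

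## 1. Introduction

A trapped Bose condensate can be driven into a superposition of coherent modes by resonant fields [1]. Such superpositions can carry quantum information, so it matters how they respond to observation. Even a measurement that leaves the mode populations intact disturbs the phases, and the pumping then converts this disturbance into a change of populations.

Yukalov, Yukalova and Sornette [2,3] called this change the interference term. They related it to quantum joint probabilities through the channel-state duality and argued that it requires an entangled state. For two modes, they estimated its long-time average to first order in the pumping. They also asked whether the quarter law of quantum decision theory, according to which the mean modulus of the interference term is $1/4$, can be obtained dynamically.

Phase noise is known to heat a condensate to infinite temperature [4], and ergodicity has been proved for related stochastic lattice equations [5]. For two modes with strong interactions, a heating time proportional to $\Delta^2/(b^2\gamma)$ was found by approximate elimination of coherences [6]. Rigorous hypocoercive estimates for Lindblad equations [7–9] control a Hilbert–Schmidt norm. Passing to arbitrary initial states then costs a logarithm of the dimension, hence of $N$. The bounds of Refs. [10,11] on the time of entanglement breaking also grow with the dimension. Group transference [11,12] gives dimension-free decoherence times when the evolution is an average of rotations from a fixed compact group, which excludes atomic interactions.

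Our aim is a nonperturbative theory of the interference term for any number of modes. Its basis is a relaxation estimate for the interacting system that has no dependence on $N$ and has the optimal dependence on all three strengths. The proof adapts Hörmander's dual norm [13], Kohn's commutator method [14] and Nash's smoothing argument [15]. For classical diffusions, hypoelliptic estimates uniform in a small parameter were developed in Ref. [16].

The model is defined in Sec. 2, and the relaxation estimate is proved in Sec. 3. It is applied to joint probabilities in Sec. 4. In Sec. 5, we obtain the exact two-mode interference term and the corresponding form of the quarter law.

## 2. Multimode quantum systems

In the rotating frame, $N$ bosons in $M\ge2$ modes have the Hamiltonian

$$
\hat H=b\sum_{jk}h_{jk}a_j^\dagger a_k+Nv\!\left(\frac{\hat n_1}{N},\dots,\frac{\hat n_M}{N}\right),\qquad b>0. \tag{1}
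$$

The matrix $h$ is Hermitian with zero diagonal, and the graph of its nonzero elements is connected. Detunings and interactions are contained in $v$, an arbitrary smooth real function on the simplex of fractional populations. Its Lipschitz constant is denoted by $\Delta$. Two-body interactions correspond to a polynomial $v$ of degree at most two.

The measurements add independent white noises to the mode energies, which gives

$$
\frac{d\hat\rho}{dt}=-i[\hat H,\hat\rho]-\gamma\sum_j[\hat n_j,[\hat n_j,\hat\rho]],\qquad\gamma>0. \tag{2}
$$

The coherent limit, labeled $N=\infty$, is the Stratonovich equation

$$
i\,dc_j=\Big(b\sum_kh_{jk}c_k+(\partial_jv)\,c_j\Big)dt+\sqrt{2\gamma}\,c_j\circ dW_j,\qquad\sum_j|c_j|^2=1. \tag{3}
$$

Here $v$ is evaluated at $(|c_1|^2,\dots,|c_M|^2)$. The overall phase is irrelevant, so a state is a point of $\mathbb{CP}^{M-1}$.

Let $y_j=\hat n_j/N$ or $y_j=|c_j|^2$, respectively. The mode probability $p_j(t)$ is ${\rm Tr}\,\hat\rho(t)y_j$ for finite $N$, and the random variable $|c_j(t)|^2$ for $N=\infty$. The same quantity at $\gamma=0$ is $f_j(t)$. As in Ref. [2], the interference term and its time average are

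$$
q_j(t)=p_j(t)-f_j(t),\qquad\overline q_j(t)=\frac1t\int_0^tq_j(r)\,dr. \tag{4}
$$

Noise averages are denoted by $\langle\langle\cdot\rangle\rangle$. We set

$$
T\equiv\frac{b^2+\gamma^2+\Delta^2}{b^2\gamma}. \tag{5}
$$

Throughout, $C,c,\varepsilon$ are positive constants depending only on $h$. They do not depend on $N,b,\gamma,v$ or the initial state.

All values of $N$ can be treated together. For finite $N$, let $\mathcal K$ be the space of operators on the $N$-boson space, of dimension $D$, and let $\tau={\rm Tr}/D$. For $N=\infty$, let $\mathcal K=L^2(\mathbb{CP}^{M-1})$, and let $\tau$ be the uniform average. The scalar product is $\langle u,w\rangle=\tau(u^\dagger w)$, with norm $\|u\|$. We also use $\|u\|_1=\tau(|u|)$ and the operator, or supremum, norm $\|u\|_\infty$.

The group $U(M)$ acts unitarily on $\mathcal K$, with the generators

$$
E_{jk}u=[a_j^\dagger a_k,u]\qquad\text{or}\qquad E_{jk}=c_j^*\frac{\partial}{\partial c_k^*}-c_k\frac{\partial}{\partial c_j}.
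$$

For a matrix $m$, put $E(m)=\sum m_{jk}E_{jk}$. Then $E(m)^*=E(m^\dagger)$ and $[E(m),E(m')]=E([m,m'])$.

We use the standard decomposition $\mathcal K=\bigoplus_{l=0}^N\mathcal K_l$. Here $\mathcal K_l$ is the irreducible representation of highest weight $(l,0,\dots,0,-l)$, the same for all $N\ge l$, and $\mathcal K_0$ consists of constants. The Casimir identity reads

$$
\sum_{jk}\|E_{jk}u\|^2=2l(l+M-1)\|u\|^2\qquad(u\in\mathcal K_l). \tag{6}
$$

Let $Q_L$ project onto the sum of the $\mathcal K_l$ with $l\le L$. Its range consists of the polynomials of degree at most $L$ in $a_j^\dagger a_k$, or in $c_j^*c_k$. Its rank satisfies

$$
r_L\le\binom{L+M-1}{M-1}^2\le(L+1)^d,\qquad d\equiv2(M-1).
$$

If $\{g_a\}$ is an orthonormal basis of this range, then $\sum_ag_a^\dagger g_a$ is $U(M)$-invariant and hence equals $r_L$. The Cauchy–Schwarz inequality and duality give

$$
\|Q_Lu\|_\infty\le\sqrt{r_L}\,\|Q_Lu\|,\qquad\|Q_Lu\|\le\sqrt{r_L}\,\|u\|_1. \tag{7}
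$$

Observables evolve as $u_t=\mathcal P_tu=e^{t\mathcal L}u$, where

$$
\mathcal L=ibJ+V-\gamma S,\qquad J=E(h),\qquad S=\sum_jE_{jj}^2.
$$

The skew-symmetric operator $V$ is $i[Nv,\cdot\,]$ for finite $N$, and $i\sum_j(\partial_jv)E_{jj}$ for $N=\infty$. It obeys

$$
\|Vu\|\le\Delta\,\|S^{1/2}u\|. \tag{8}
$$

Indeed, on a Fock matrix element $|n\rangle\langle n'|$, the eigenvalue of $V$ is $iN[v(n/N)-v(n'/N)]$, while that of $S$ is $|n-n'|^2$. For $N=\infty$, we have $\sum_jE_{jj}=0$, so only the gradient of $v$ along the simplex enters, and (8) follows from the Cauchy–Schwarz inequality.

The map $\mathcal P_t$ is an average of unitary conjugations, or of volume-preserving flows. It therefore preserves $\tau$ and contracts all three norms. Its adjoint is the evolution with $-h$ and $-v$. Since $d\|u_t\|^2/dt=-2\gamma\|S^{1/2}u_t\|^2$,

$$
\int_0^\infty\|S^{1/2}u_t\|^2dt\le\frac{\|u\|^2}{2\gamma}. \tag{9}
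$$

For $N=\infty$, calculations are made with smooth $u$, for which $u_t$ is smooth, and are extended by density.

## 3. Relaxation under nondestructive measurements

The noise does not act on the populations directly. We first show how the pumping transmits its effect to all observables, and then include the interactions by means of (8).

**An inequality for the pumping and the noise.** Put $\|u\|_\pm=\|(1+S)^{\pm1/2}u\|$. We shall prove that

$$
l^\varepsilon\|u\|\le C\big(\|S^{1/2}u\|+\|(J-\omega)u\|_-\big) \tag{10}
$$

for all $l\ge1$, $u\in\mathcal K_l$ and real $\omega$.

Let $e_{jk}$ be the matrix units. For $j\ne k$,

$$
[e_{jj},[h,e_{kk}]]=h_{jk}e_{jk}+h_{kj}e_{kj}.
$$

One more commutator with $e_{jj}$ separates the two terms. Since the graph is connected, $h$ and the $e_{jj}$ generate the Lie algebra of all complex matrices.

By (6), each fixed $E(m)$ has norm $O(l)$ on $\mathcal K_l$. The same holds in the norm $\|\cdot\|_+$, because $E_{jj}E(m)=E(m)E_{jj}+E([e_{jj},m])$. Define

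$$
\Lambda=1+S-i(J-\omega),\qquad\mu=\|\Lambda u\|.
$$

From ${\rm Re}\langle u,\Lambda u\rangle=\|u\|_+^2$ we obtain

$$
\|u\|_+\le\mu,\qquad\|Fu\|_-\le2\mu\quad\text{for }F=E_{jj}\text{ or }F=J-\omega. \tag{11}
$$

Call a Hermitian matrix $m$ *controlled* if, for some $\theta\in(0,1]$, the operator $Y=E(m)$ satisfies

$$
\|Yu\|=O(l^{1-\theta}\mu)
$$

uniformly in $l,\omega,u$. Controlled matrices form a real linear space, which contains the $e_{jj}$ by (11).

Let $m$ be controlled. The commutator

$$
[\Lambda,Y]=\sum_j\big(2[E_{jj},Y]E_{jj}+[E_{jj},[E_{jj},Y]]\big)-i[J,Y]
$$

satisfies $\|[\Lambda,Y]u\|=O(l\mu)$. Hence

$$
\|Yu\|_+^2={\rm Re}\langle Yu,\,Y\Lambda u+[\Lambda,Y]u\rangle=O(l^{2-\theta}\mu^2). \tag{12}
$$

Take $F$ as in (11) and put $Z=[F,Y]$. This operator is skew-adjoint and independent of $\omega$. We have

$$
\begin{aligned}
\|Zu\|^2&=\langle FZu,Yu\rangle-\langle YZu,Fu\rangle\\
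&=-2\,{\rm Re}\langle Fu,ZYu\rangle+\langle[F,Z]u,Yu\rangle-\langle[Y,Z]u,Fu\rangle.
\end{aligned}
$$

In the first and third terms, estimate $Fu$ in the norm $\|\cdot\|_-$ and the other factor in $\|\cdot\|_+$. By (11) and (12), the three terms are $O(l^{2-\theta/2}\mu^2)$, $O(l^{2-\theta}\mu^2)$ and $O(l\mu^2)$. Thus $i[h,m]$ and $i[e_{jj},m]$ are controlled, with exponent $\theta/4$.

The complex span of the controlled matrices is therefore an ideal in the Lie algebra of all matrices. It contains every $e_{jj}$, hence every $e_{jk}=[e_{jj},e_{jk}]$. Consequently $\|E_{jk}u\|\le Cl^{1-2\varepsilon}\mu$ for some $\varepsilon>0$ and all $j,k$. Now (6) gives $\|\Lambda^{-1}\|\le Cl^{-2\varepsilon}$ on $\mathcal K_l$.

For $w=(\Lambda^*)^{-1}g$, it follows that

$$
\|w\|_+^2={\rm Re}\langle w,g\rangle\le Cl^{-2\varepsilon}\|g\|^2.
$$

The dual estimate is $\|\Lambda^{-1}g\|\le Cl^{-\varepsilon}\|g\|_-$. Taking $g=\Lambda u$, we find

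$$
l^\varepsilon\|u\|\le C\big(\|u\|+\|S^{1/2}u\|+\|(J-\omega)u\|_-\big).
$$

For $l$ above a threshold depending only on $h$, the term $\|u\|$ is absorbed by the left side.

There remain finitely many representations. In each of them, the right side of (10) is continuous on the set $\|u\|=1$, $\omega\in\mathbb R$, and tends to infinity uniformly as $|\omega|\to\infty$. At a zero of this function, $u$ would be annihilated by $J-\omega$ and all $E_{jj}$. It would then be annihilated by their commutators, hence by all $E_{jk}$, contradicting (6). The function thus has a positive minimum, which completes the proof of (10).

**The interacting evolution.** Fix $t>0$. Let $\chi(r)=\sqrt{2/t}\,\sin(\pi r/t)$ on $[0,t]$, and $\chi=0$ elsewhere. Then $\int\chi^2=1$, $\chi^2\le2/t$ and $\int\dot\chi^2=\pi^2/t^2$. The equation of motion gives

$$
(\partial_r-ibJ)(\chi u_r)=\dot\chi u_r+\chi(V-\gamma S)u_r.
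$$

By (8),

$$
\|(V-\gamma S)u_r\|_-\le(\Delta+\gamma)\|S^{1/2}u_r\|.
$$

Take the Fourier transform in $r$ and apply (10), with $\omega/b$ in place of $\omega$, to each component with $l>L$. The squared inequalities can be summed, since $J$ and $S$ preserve every $\mathcal K_l$. No such property is needed for $V$. Plancherel's identity and (9) yield

$$
(L+1)^{2\varepsilon}\int\chi^2\|(1-Q_L)u_r\|^2dr
\le C\left[\frac1{\gamma t}\left(1+\frac{(\Delta+\gamma)^2}{b^2}\right)+\frac1{b^2t^2}\right]\|u\|^2.
$$

We have $T\ge2/b$, and $\|u_t\|\le\|u_r\|$ for $r\le t$. Therefore, for every integer $L\ge0$,

$$
\|u_t\|^2\le\frac{C}{(L+1)^{2\varepsilon}}\left(\frac Tt+\frac{T^2}{t^2}\right)\|u\|^2+\int\chi^2\|Q_Lu_r\|^2dr. \tag{13}
$$

For $L=0$ and $\tau(u)=0$, the integral vanishes. The norm is then halved within a time $CT$, so that

$$
\|\mathcal P_t-Q_0\|_{2\to2}\le2e^{-ct/T}. \tag{14}
$$

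**Removal of the dependence on $N$.** Set $\kappa=2^{-\varepsilon/d}$. Apply (13) on each interval $[T\kappa^{k+1},T\kappa^k]$, $k=0,1,\dots$, calling the corresponding weight $\chi_k$. We can choose $L_k$ with $L_k+1\le C\kappa^{-k/\varepsilon}$ such that the coefficient of the first term in (13) is at most $1/4$. Then $r_{L_k}\le C2^k$.

After $k$ iterations, the remainder is at most $4^{-k}\|u\|^2$. Letting $k\to\infty$ gives

$$
\|\mathcal P_Tu\|^2\le\sum_{k=0}^\infty4^{-k}\int\chi_k^2\,\|Q_{L_k}\mathcal P_ru\|^2dr. \tag{15}
$$

By (7), the squared norm in the integrand is at most $C2^k\|u\|_1^2$. Hence $\|\mathcal P_T\|_{1\to2}\le C$. The same holds for the adjoint evolution, and duality gives

$$
\|\mathcal P_T\|_{2\to\infty}\le C,\qquad\|\mathcal P_T^*\|_{2\to\infty}\le C. \tag{16}
$$

Next, sum (15) over an orthonormal basis of $\mathcal K$. The squared Hilbert–Schmidt norm of the map $Q_L\mathcal P_r$ is at most $r_L$, so that

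$$
\|\mathcal P_T\|_{\rm HS}\le C. \tag{17}
$$

For $t\ge4T$, write

$$
\mathcal P_t-Q_0=\mathcal P_T\Gamma\mathcal P_T,\qquad\Gamma=\mathcal P_T(\mathcal P_{t-4T}-Q_0)\mathcal P_T.
$$

By (14) and (17), the trace norm of $\Gamma$ is at most $Ce^{-ct/T}$. Since $\Gamma$ preserves Hermiticity, it has a singular value decomposition $\Gamma=\sum_k\lambda_k\langle w_k,\cdot\rangle g_k$ with Hermitian unit vectors. Thus

$$
\mathcal P_t-Q_0=\sum_k\lambda_k\,\langle\mathcal P_T^*w_k,\cdot\rangle\,\mathcal P_Tg_k. \tag{18}
$$

By (16), both factors in each term are bounded by $C$ in the norm $\|\cdot\|_\infty$. For $N=\infty$, they are continuous, being uniform limits of images of smooth functions. So (18), applied to a continuous observable, holds at every initial point.

**Optimality of the time scale.** Let $N\ge2$, and let $v$ be a polynomial of degree at most two. Suppose that a nonzero Hermitian $g=Q_2g$, with $\tau(g)=0$, satisfies

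$$
|\langle\mathcal L^*g,w\rangle|\le a\|g\|\,\|S^{1/2}w\|
$$

for all $w$. Integrating the derivative of $\langle g,\mathcal P_tg\rangle$ and using (9), we get

$$
\langle g,\mathcal P_tg\rangle\ge\Big(1-a\sqrt{t/2\gamma}\Big)\|g\|^2\ge\tfrac12\|g\|^2\qquad\Big(t\le\frac{\gamma}{2a^2}\Big). \tag{19}
$$

Normalize $\|g\|_\infty=1$ and take the initial state with density $1+g$ relative to $\tau$. By (19) and (7), the expectation of $g$ remains at least $c$ during this time. We make two choices of $g$.

First, take $g=y_1-1/M\in\mathcal K_1$. Then $\mathcal L^*g=-ibJg$ and $SJg=2Jg$, so one can take $a=Cb$. This gives the time $c\gamma/b^2$.

Second, take the centered energy per atom, $g=bK+U$. Here $K=\sum h_{jk}a_j^\dagger a_k/N$, or its coherent limit, and $U=v-\tau(v)$. We have $SK=2K$ and $SU=0$, so $K$ and $U$ are orthogonal. The Hamiltonian part of $\mathcal L^*$ annihilates $g$, so one can take $a=\sqrt2\,\gamma b\|K\|/\|g\|$. The time in (19) becomes

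$$
\frac1{4\gamma}\left(1+\frac{\|U\|^2}{b^2\|K\|^2}\right).
$$

Clearly $\|K\|\le C$. Moreover, $\|U\|\ge c\Delta$. To see this, note that $\|U\|$ is the standard deviation of $v$ on the grid $\{n/N\}$. For $N\ge2$, this grid determines a quadratic polynomial on the simplex. Hence $\|U\|$ is a norm on the finite-dimensional space of such polynomials modulo constants. As $N\to\infty$, these norms converge to the norm for $N=\infty$, given by the uniform distribution on the simplex. They are therefore uniformly equivalent to the norm $\Delta$.

The second time is thus at least $c(b^2+\Delta^2)/(b^2\gamma)$, and the larger of the two times is at least $cT$. Rescaling the factors in (18), we have proved the following.

**Proposition 1.** *Let $1\le N\le\infty$. For $t\ge4T$,*

$$
\mathcal P_tu=\tau(u)+\sum_k\mu_k\,\tau(\psi_ku)\,\varphi_k,\qquad\eta(t)\equiv\sum_k\mu_k\le Ce^{-ct/T}, \tag{20}
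$$

*where $\mu_k\ge0$, and $\varphi_k,\psi_k$ are Hermitian with $\|\varphi_k\|_\infty,\|\psi_k\|_\infty\le1$. In particular, for every initial state, the density at time $t$ relative to the uniform state lies between $1-\eta(t)$ and $1+\eta(t)$.*

*Conversely, if $N\ge2$ and $v$ is a polynomial of degree at most two, then some initial state stays at trace, or total variation, distance at least $c$ from the uniform state for all $t\le cT$.*

## 4. Quantum joint probabilities

Let $N$ be finite. Let the condensate $A$ and a finite-dimensional reference system $B$ start in any state $\hat\rho_{AB}$, and let $A$ evolve by (2). A maximally entangled initial state produces the Choi state of the channel-state duality.

From (20),

$$
D\hat\rho_{AB}(t)=1\otimes\hat\rho_B+\sum_k\mu_k\,\psi_k\otimes\xi_k,\qquad\xi_k={\rm Tr}_A[\hat\rho_{AB}(\varphi_k\otimes1)].
$$

Since $\|\varphi_k\|_\infty\le1$, we have $-\hat\rho_B\le\xi_k\le\hat\rho_B$. In the identity

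$$
1\otimes\hat\rho_B\pm\psi_k\otimes\xi_k=\tfrac12(1+\psi_k)\otimes(\hat\rho_B\pm\xi_k)+\tfrac12(1-\psi_k)\otimes(\hat\rho_B\mp\xi_k),
$$

all factors on the right are positive. Multiply it by $\mu_k$ and sum over $k$. The upper sign shows that $D\hat\rho_{AB}(t)-(1-\eta)\,1\otimes\hat\rho_B$ is a sum of products of positive operators. The lower sign shows that $D\hat\rho_{AB}(t)\le(1+\eta)\,1\otimes\hat\rho_B$. This gives the next statement.

**Proposition 2.** *For $t\ge4T$ and every positive prospect operator $\hat P$, factorized or entangled,*

$$
\big|{\rm Tr}\,\hat\rho_{AB}(t)\hat P-p_\infty\big|\le\eta(t)\,p_\infty,\qquad p_\infty=\frac1D{\rm Tr}\,(1\otimes\hat\rho_B)\hat P.
$$

*For $t\ge CT$, the state $\hat\rho_{AB}(t)$ is separable. The channel thus becomes entanglement breaking within a time bounded independently of $N$.*

We turn to the interference term, for any $N\le\infty$. For $g=y_j-1/M$, Proposition 1 gives $\|\mathcal P_tg\|_\infty\le Ce^{-ct/T}$. After enlarging $C$, this holds for all $t\ge0$.

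For $N=\infty$, the Markov property then bounds the two-time correlation of $g$ along a trajectory by $Ce^{-c|t-t'|/T}$. The mean square of its time average is therefore at most $CT/t$. By the Borel–Cantelli lemma, this average tends to zero almost surely along $t=k^2$. Since $g$ is bounded, the convergence extends to all $t$. We conclude as follows.

**Proposition 3.** *For every $N\le\infty$ and every initial state,*

$$
\left|\langle\langle q_j(t)\rangle\rangle-\frac1M+f_j(t)\right|\le Ce^{-ct/T}. \tag{21}
$$

*For $N=\infty$, the quantity $\overline q_j(t)-1/M+\overline f_j(t)$ has mean square at most $CT/t$ and tends to zero almost surely.*

For finite $N$, the function $f_j(t)$ is quasiperiodic and returns arbitrarily close to its initial value. Hence

$$
\limsup_{t\to\infty}|q_j(t)|\ge\left|f_j(0)-\frac1M\right|.
$$

Meanwhile, the Choi state becomes separable and tends to a multiple of the identity. Thus the dynamical interference term does not require entanglement of this state. At large times it cannot be identified with the off-diagonal part of the dual state, as was proposed in Ref. [2].

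## 5. Trapped Bose-condensed gas

The model of Ref. [2] is the case $N=\infty$, $M=2$, $h_{12}=h_{21}=1/2$, $v=y_1y_2$ and $\gamma=\sigma^2/4$. With $s=|c_2|^2-|c_1|^2$ and $x=\arg(c_1^*c_2)$, Eq. (3) becomes

$$
\frac{ds}{dt}=-b\sqrt{1-s^2}\,\sin x,\qquad dx=s\left(1+\frac{b\cos x}{\sqrt{1-s^2}}\right)dt+\sigma\,dW_t. \tag{22}
$$

By Proposition 1, its relaxation time is, up to absolute constant factors,

$$
\frac1{\sigma^2}+\frac{\sigma^2}{b^2}+\frac1{b^2\sigma^2}.
$$

Since $f_1=(1-s^{(0)})/2$, where $s^{(0)}$ is the noiseless imbalance, Proposition 3 shows that $\overline q_1(\infty)$ is half the time average of $s^{(0)}$.

The noiseless problem is known to be solvable in elliptic functions [17,18]. The average that we need follows quickly from the variable

$$
\zeta=b+2c_1^*c_2=b+\sqrt{1-s^2}\,e^{ix}.
$$

At $\sigma=0$, Eq. (3) gives $d\zeta/dt=is\zeta$. Hence $\zeta=Re^{i\phi}$, with

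$$
\frac{d\phi}{dt}=s,\qquad R^2=1+b^2-s_0^2+2b\sqrt{1-s_0^2}\,\cos x_0,
$$

where $s_0,x_0$ are the initial values. The relation $s^2=1-|\zeta-b|^2$ takes the form

$$
s^2=s_+^2\cos^2\frac\phi2+s_-^2\sin^2\frac\phi2,\qquad s_\pm^2\equiv1-(R\mp b)^2. \tag{23}
$$

The condition $R+b<1$ is equivalent to

$$
2b\Big(1+\sqrt{1-s_0^2}\,\cos x_0\Big)<s_0^2,
$$

which defines the subcritical regime $b<b_c$ of Ref. [2].

In this regime, $s$ never vanishes, and we take $s_\pm>0$. By Gauss's formula for the arithmetic-geometric mean, $\phi$ changes by $2\pi$ in the time

$$
\int_0^{2\pi}\frac{d\phi}{|s|}=\frac{2\pi}{{\rm AGM}(s_+,s_-)}.
$$

The average of $s$ is therefore ${\rm sgn}(s_0)\,{\rm AGM}(s_+,s_-)$.

If $R+b\ge1$, the value $\phi=\pi$ modulo $2\pi$ is either forbidden by (23) or corresponds to the stationary state $c_1=-c_2$. It cannot be crossed, so $\phi$ stays in an interval of length $2\pi$, and the average of $s$ is zero.

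In both cases, the average over $[0,t]$ differs from its limit by at most $2\pi/t$. When $R=0$, the imbalance is constant and the same formulas hold.

Now let the initial state be uniformly distributed on the Bloch sphere, which is the non-informative prior. For $b<1$, the subcritical states form two invariant regions, one in each hemisphere. Each projects onto the disk $|\zeta|<1-b$.

The noiseless flow preserves area. Hence the integral of the time-averaged imbalance over either region equals the integral of $s$ itself. The integral of $|s|$ is the projected area $\pi(1-b)^2$. Adding the two regions, dividing by $4\pi$, and including the factor $1/2$, we arrive at the following result.

**Proposition 4.** *For Eqs. (22), with arbitrary $b>0$, $\sigma>0$ and initial state, almost surely*

$$
\lim_{t\to\infty}\overline q_1(t)=
\begin{cases}
\frac12\,{\rm sgn}(s_0)\,{\rm AGM}(s_+,s_-),&R+b<1,\\[1mm]
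0,&R+b\ge1.
\end{cases} \tag{24}
$$

*The mean square deviation of $\overline q_1(t)$ from this limit is at most $C(T/t+1/t^2)$, with an absolute constant $C$. For the uniform prior,*

$$
\tau\big(|\overline q_1(\infty)|\big)=\frac14\,\big[\max(1-b,0)\big]^2. \tag{25}
$$

For $x_0=0$, Eq. (70) of Ref. [2] gives instead

$$
-\frac{b\sigma^4\sqrt{1-s_0^2}}{2s_0(4s_0^2+\sigma^4)}.
$$

That expression results from expanding in $b$ at fixed time and then letting $t\to\infty$. The two operations do not commute, because $T$ diverges as $b^{-2}$. The true limit is independent of $\sigma>0$ and, for $s_0\ne0$, tends to $s_0/2$ rather than to zero as $b\to0$.

For the example $b=0.25$, $s_0=-0.9$, $x_0=0$, $\sigma=0.5$ of Ref. [2], we have $s_+=0.9$ and $s_-\approx0.3523$. Formula (24) gives

$$
\overline q_1(\infty)\approx-0.297,
$$

in place of $+0.001146$. Measurements thus reduce the average ground-state population in this example. For the supercritical example $b=0.5$, the limit is exactly zero.

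The order of the limits in $N$ and $t$ also matters. At finite $N$, the two-mode Hamiltonian is tridiagonal with nonzero off-diagonal elements, so its spectrum is simple. It is symmetric under mode exchange, whence $\overline f_1(\infty)=1/2$ and $\overline q_1(\infty)=0$. However, for a fully condensed initial state, $f_1(t)$ converges to its coherent value at each fixed $t$ as $N\to\infty$ [19]. Since (21) is uniform in $N$, formula (24) is also the limit for the quantum system (2) when $N\to\infty$ is taken first.

## 6. Conclusion

We have proved that interacting multimode bosons under nondestructive measurements relax on the time scale (5), uniformly in the number of atoms and in the initial state. For two-body interactions, this scale is optimal for all strengths of pumping, noise and interactions. Within a fixed multiple of it, all entanglement with a reference system is destroyed. The constants depend on the coupling matrix $h$, and we have not determined their growth with the number of modes.

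The interference term outlives this entanglement. At large times, its noise average is the difference between the uniform mode probability and the population of the unobserved system. For two modes, its time average is given by (24), which replaces the first-order formula of Ref. [2].

Equation (25) gives a dynamical form of the quarter law. With a non-informative prior, the mean modulus of the long-time interference term is at most $1/4$. It approaches this value for weak pumping at any nonzero noise, and it vanishes for $b\ge1$.
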